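\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algorithmicx}
\usepackage{algpseudocode}

\def\cost{\mathit{cost}}
\def\OPT{\mathit{OPT}}
\def\val{\mathit{val}}
\def\load{\mathit{load}}
\def\E{\mathbb{E}}
\def\cL{\mathcal{L}}

\newenvironment{varalgorithm}[1]
  {\algorithm\renewcommand{\thealgorithm}{#1}}
  {\endalgorithm}

\title{On the Poset Search Problem with Uniform and Non-uniform Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Binary search extends from sorted lists to arbitrary partial orders. An unknown ideal (a down-closed set) of a known $n$-element poset has to be identified by asking whether single elements belong to it. Asking about $x$ has a known cost $c(x)$, and the goal is to minimize the total cost in the worst case.

For uniform costs, Linial and Saks proved in 1985 that $\Theta(\log N)$ queries are necessary and sufficient, where $N$ is the number of ideals. Their strategy is based on counting ideals. The problem of meeting their bound efficiently was posed, and solved for special classes of posets, in [Faigle et al.\ SICOMP 1986].

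We solve this problem for all posets. We give a randomized polynomial time strategy that asks at most $8\log N$ queries, and only $(1+o(1))\log N$ queries when the width is $o(\log N)$. For arbitrary non-uniform costs, we give a deterministic polynomial time strategy whose cost is within a factor $O(\log\log n)$ of the optimum on every poset.
\end{abstract}

\section{Introduction}

A threshold in a sorted list of $n$ items can be located with about $\log n$ comparisons. This matches the information theoretic bound, and each comparison is trivial to choose. It is natural to ask how much of this survives when the items are only partially ordered, and when some are more expensive to examine than others. Efficient strategies have mostly been designed for restricted orders, tree-like ones in particular.

In this paper we place no restriction on the order. An \emph{ideal} of a poset $P$ is a set $I\subseteq P$ such that $y\le x\in I$ implies $y\in I$. We study the model of Linial and Saks \cite{LS}, with costs on the queries.

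\smallskip
\noindent
{\sc The Poset Search Problem with non-uniform costs}

{\em Input}: A poset $P$ with $n\ge 2$ elements, and a rational cost $c(x)\ge 0$ for each $x\in P$.

{\em Output}: A strategy of minimum worst-case cost for identifying an unknown ideal $I$ of $P$. A \emph{query} to $x\in P$ costs $c(x)$ and reveals whether $x\in I$.

\smallskip

Formally, a strategy is a binary \emph{decision tree} $D$ whose internal nodes are labelled by elements of $P$ and whose leaves correspond to the ideals. Let $\cost^D(I)$ be the total cost of the labels on the path from the root to the leaf of $I$, and let
$$
\cost(D)=\max_I \cost^D(I),\qquad \OPT(P,c)=\min_D \cost(D).
$$
We write $N=N(P)$ for the number of ideals and $w$ for the \emph{width} of $P$, the largest size of an antichain. Since $N$ may be exponential in $n$, the tree $D$ cannot be written down. A strategy runs in \emph{polynomial time} if the next query can be computed in polynomial time from the input and the previous answers. The costs are \emph{uniform} if they all equal 1. We write $\log$ for $\log_2$.

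\smallskip
\noindent
{\bf Previous results and related work.}
With uniform costs, at least $\log N$ queries are needed. Linial and Saks \cite{LS,LScentral} proved that every poset has a \emph{central element}, one that lies in between $17\%$ and $83\%$ of the ideals. Hence $O(\log N)$ queries suffice. Their proof does not say how to find such an element. Counting ideals is \#P-complete \cite{PB}, and counting them approximately is equivalent to approximately counting independent sets in bipartite graphs \cite{DGGJ}. Dubhashi et al.\ \cite{DMRT} showed that generating central elements is itself closely tied to approximate counting.

Faigle, Lov\'asz, Schrader and Tur\'an \cite{FLST} asked how to choose the queries efficiently while keeping the $O(\log N)$ bound. They did so for interval orders and series-parallel orders, and gave evidence that the general problem might be hard. To the best of our knowledge it has remained open. Binary search on each chain of a minimum chain partition asks $O(w\log n)$ queries, which guarantees an $O(\log n)$-approximation. The corresponding question for sorting under partial information was settled by Kahn and Kim \cite{KK}.

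Non-uniform costs have been studied mainly for chains and trees. On a chain an optimal strategy can be found in $O(n^2)$ time \cite{CJLV}. In the tree search problem a single vertex is hidden, so the unknown ideal is promised to be a path starting at the root. For that problem, Cicalese, Keszegh, Lidick\'y, P\'alv\"olgyi and Valla \cite{CKLPV} obtained the ratio $O(\log n/\log\log n)$, and Dereniowski et al.\ \cite{DKUZ} obtained $O(\sqrt{\log n})$ as well as a quasi-polynomial time approximation scheme. Tree search and our problem coincide on chains and differ otherwise. We know of no earlier algorithm for our problem on general posets with non-uniform costs.

\smallskip
\noindent
{\bf Our Result.}
In Section~\ref{sec:uniform} we show that the bound of Linial and Saks can be attained in polynomial time.

\begin{theorem}\label{thm:uniform}
There is a randomized polynomial time strategy for the Poset Search Problem that always identifies the unknown ideal. With probability at least $1-2^{-n}$, simultaneously for all ideals, it asks at most
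$$
\min\Big\{\,8\log N,\ \ \log N+5w+2w\log\Big(1+\frac{\log N}{w}\Big)\Big\}
$$
queries.
\end{theorem}

The strategy needs neither central elements nor a good approximation of $N$. It is guided by the expected maximum weight of an ideal under random weights. Such maxima were used to estimate logarithms of counts by Barvinok and Samorodnitsky \cite{BS} and by Hazan and Jaakkola \cite{HJ}, and for sampling by Hazan, Maji and Jaakkola \cite{HMJ}. Our contribution is to attach the weights to a chain partition, so that the error is absorbed by the width, and to turn the estimate into a search strategy.

With non-uniform costs the number of ideals no longer determines the optimum. In Section~\ref{sec:costs} we combine a concave entropy potential, in the spirit of \cite{KK}, with a lower bound that adds up the contributions of different cost scales.

\begin{theorem}\label{thm:costs}
There is a deterministic polynomial time strategy for the Poset Search Problem with non-uniform costs whose cost is $O(\log\log n)\cdot\OPT(P,c)$.
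\end{theorem}

We leave open whether Theorem~\ref{thm:uniform} can be derandomized, and whether the ratio in Theorem~\ref{thm:costs} can be made constant.

\smallskip
\noindent
{\bf More about applications.}
The original setting of \cite{LS} is a storage structure in which an order preserving map $f:P\to\mathbb{R}$ is probed in order to decide whether it takes a given value $\alpha$. It suffices to identify the ideal $\{x: f(x)<\alpha\}$. Indeed, every minimal element outside this ideal gets probed, and if $\alpha$ occurs at all then it occurs at one of these.

A second example is finding the safe operating range of a device. The settings to be certified are ordered by how demanding they are, the safe ones form an ideal, and different settings take different amounts of time to test.

A third is recovery after the interruption of a process with precedence constraints, such as a software build or the assembly of a product. The completed tasks form an ideal, which has to be reconstructed by inspecting tasks at varying expense.

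\section{Basic lower and upper bounds}

In this section we prove the lower bound used throughout the paper, and we recall three algorithmic tools.

A set $A\subseteq P$ is \emph{convex} if $x\le z\le y$ and $x,y\in A$ imply $z\in A$. Two sets are \emph{incomparable} if they are disjoint and no element of one is comparable with an element of the other. We regard each subset $A$ as a poset. Its number of ideals $N(A)$ equals its number of antichains, the empty one included.

\begin{lemma}\label{lem:lower}
Let $A_1,\dots,A_r$ be pairwise incomparable convex sets, and suppose that every element of $A_j$ costs at least $a_j\ge0$. Then
$\OPT(P,c)\ge\sum_j a_j\log N(A_j)$.
\end{lemma}

\begin{proof}
The union $A$ of the sets $A_j$ is convex. Hence the set $I_0$ of elements outside $A$ that lie below some element of $A$ is an ideal. For any ideals $I_j$ of $A_j$, the set $I_0\cup I_1\cup\dots\cup I_r$ is an ideal of $P$.

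An adversary answers queries outside $A$ according to $I_0$. It answers a query in $A_j$ so that at least half of the remaining choices of $I_j$ survive. Any strategy must then ask at least $\log N(A_j)$ queries in each $A_j$.
\qed\end{proof}

Let $W$ be the maximum total cost of an antichain. Applying Lemma~\ref{lem:lower} to the singletons of an antichain gives
\begin{equation}\label{eq:W}
\max_x c(x)\le W\le\OPT(P,c).
\end{equation}
The subsets of an antichain are antichains, so we also have $w\le\log N$.

A positive answer for $x$ decides all elements below $x$, and a negative answer decides all elements above $x$. At any time the set $R$ of \emph{undecided} elements is convex, and the ideals consistent with the answers correspond bijectively to the ideals of $R$. The \emph{position} of an ideal $I$ on a chain $C$ is the number $|I\cap C|$. It determines $I\cap C$.

\begin{proposition}[\cite{Dilworth,Fulkerson}]\label{prop:dilworth}
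A partition of $P$ into $w$ chains can be found in polynomial time. If the costs are positive integers not exceeding $n$, then one can also find in polynomial time $W$ chains such that each $x\in P$ lies in exactly $c(x)$ of them.
\end{proposition}

The second statement follows from the first by replacing each $x$ with $c(x)$ incomparable copies.

\begin{proposition}[\cite{Picard}]\label{prop:closure}
Given chains $C_1,\dots,C_m$ of a poset and rational numbers $a_t(k)$ for $0\le k\le|C_t|$, an ideal $I$ maximizing $\sum_t a_t(|I\cap C_t|)$ can be found in polynomial time.
\end{proposition}

Indeed, for each $t$ add $a_t(k)-a_t(k-1)$ to the weight of the $k$th smallest element of $C_t$. Up to an additive constant the objective is then the weight of $I$, and an ideal of maximum weight is found by one minimum cut computation.

\begin{proposition}[\cite{GM}]\label{prop:GM}
Suppose that each possible position $k$ of the unknown ideal on a chain has a positive weight $a_k$. Then one can construct in polynomial time a strategy that finds the position and, when it equals $k$, asks at most $\log\big(\sum_l a_l/a_k\big)+2$ queries.
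\end{proposition}

\section{The Algorithm for uniform costs}\label{sec:uniform}

Fix a partition of $P$ into chains $C_1,\dots,C_w$. We determine the position of the unknown ideal on one chain after another. If we could weight each position by the number of consistent ideals having it, then the bounds of Proposition~\ref{prop:GM} would telescope to $\log N+2w$.

We replace the logarithm of this number by a potential $\Phi$ such that: (i) the bounds still telescope; (ii) $\Phi=O(\log N)$; (iii) $\Phi$ can be estimated in polynomial time.

\smallskip
\noindent
{\bf The potential $\Phi$.}
Let $G$ be a standard Gumbel random variable, so $\Pr[G\le z]=\exp(-e^{-z})$, and let $g=(G-\E G)/\ln 2$. We have $\E g=0$. For real numbers $\theta_k$, independent copies $g_k$ of $g$, and $0<s<1$,
\begin{equation}\label{eq:gumbel}
\E\max_k(\theta_k+g_k)=\log\sum_k2^{\theta_k},\qquad \E\,2^{sg}\le\frac1{1-s}.
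\end{equation}
The identity holds because, as multiplying the distribution functions shows, the maximum is distributed as $g+\log\sum_k 2^{\theta_k}$. The inequality holds because $\E G>0$ and $\E e^{sG}=\Gamma(1-s)=\Gamma(2-s)/(1-s)\le1/(1-s)$.

Take an independent copy $g_i(k)$ of $g$ for every chain $C_i$ and every position $0\le k\le|C_i|$. For a nonempty family $\cL$ of ideals define
$$
\Phi(\cL)=\E\max_{I\in\cL}\ \sum_{i=1}^w g_i(|I\cap C_i|).
$$
Note that $\Phi(\cL)=0$ if $|\cL|=1$. The next lemma gives (i). It is the inequality behind the sampler of \cite{HMJ}, and we include its short proof.

\begin{lemma}\label{lem:split}
Fix $i$ and let $\cL_k=\{I\in\cL:|I\cap C_i|=k\}$. Then $\sum_k2^{\Phi(\cL_k)}\le2^{\Phi(\cL)}$, where the sum is over all $k$ with $\cL_k\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\theta_k=\max_{I\in\cL_k}\sum_{j\ne i}g_j(|I\cap C_j|)$. These variables are independent of the variables $g_i(\cdot)$, and $\E\theta_k=\Phi(\cL_k)$ since $\E g_i(k)=0$. We apply (\ref{eq:gumbel}) conditionally on the $\theta_k$, and then Jensen's inequality for the convex function $\theta\mapsto\log\sum_k2^{\theta_k}$. This gives
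$$
\Phi(\cL)=\E\max_k\big(\theta_k+g_i(k)\big)=\E\log\sum_k2^{\theta_k}\ge\log\sum_k2^{\Phi(\cL_k)}.
$$
\qed\end{proof}

\begin{lemma}\label{lem:upper}
Let $\cL$ be the family of all ideals of $P$. For every $\varepsilon>0$,
$$\Phi(\cL)\le(1+\varepsilon)\big(\log N+w\log(1+1/\varepsilon)\big).$$
\end{lemma}

\begin{proof}
Let $s=1/(1+\varepsilon)$. For a fixed ideal $I$, the $w$ variables $g_i(|I\cap C_i|)$ are independent. By Jensen's inequality and (\ref{eq:gumbel}),
$$
2^{s\Phi(\cL)}\le\E\max_{I}2^{s\sum_i g_i(|I\cap C_i|)}\le\sum_I\E\,2^{s\sum_i g_i(|I\cap C_i|)}\le N(1+1/\varepsilon)^w.
$$
The claim follows by taking logarithms.
\qed\end{proof}

Since $w\le\log N$, this gives (ii). For (iii), call $\cL$ a \emph{prefix family} if it is nonempty and consists of all ideals with prescribed positions on $C_1,\dots,C_i$, for some $1\le i\le w$.

\begin{lemma}\label{lem:estimate}
There is a randomized polynomial time algorithm that, given the positions defining a prefix family $\cL$, returns an integer $\varphi(\cL)$ which satisfies $|\varphi(\cL)-\Phi(\cL)|\le1$ with probability at least $1-2^{-4n}$.
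\end{lemma}

The algorithm averages samples computed by Proposition~\ref{prop:closure}. The details are given in the appendix.

\begin{varalgorithm}{US}
\caption{Search with uniform costs}\label{alg:uniform}
\begin{algorithmic}[1]
\small
\State partition $P$ into chains $C_1,\dots,C_w$, and draw the random bits for Lemma~\ref{lem:estimate}
\State $\cL\gets$ the family of all ideals, represented implicitly
\For{$i=1,\dots,w$}
  \ForAll{$k$ such that $\cL_k=\{I\in\cL:|I\cap C_i|=k\}$ is nonempty}
    \State $a_k\gets 2^{\varphi(\cL_k)}$
  \EndFor
  \State find the true position $k$ on $C_i$ by Proposition~\ref{prop:GM}
  \State $\cL\gets\cL_k$
\EndFor
\State {\bf Output} the only ideal in $\cL$
\end{algorithmic}
\end{varalgorithm}

\noindent
{\bf The guarantee for Algorithm~\ref{alg:uniform}.}
The algorithm runs in polynomial time, and its output is correct whatever the estimates are. There are at most $wN\le n2^n$ prefix families. Hence, with probability at least $1-2^{-n}$, the random bits give an accurate estimate for all of them. Assume that this is the case.

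Consider an iteration that replaces $\cL$ with $\cL_k$. Lemma~\ref{lem:split} gives $\sum_l a_l\le2^{\Phi(\cL)+1}$, and we have $a_k\ge2^{\Phi(\cL_k)-1}$. By Proposition~\ref{prop:GM}, the iteration asks at most
$$\Phi(\cL)-\Phi(\cL_k)+4$$
queries. The potential is $0$ at the end, so by Lemma~\ref{lem:upper} the total number of queries is at most
$$
(1+\varepsilon)\big(\log N+w\log(1+1/\varepsilon)\big)+4w
$$
for every $\varepsilon>0$. For $\varepsilon=1$ this is $2\log N+6w\le8\log N$. For $\varepsilon=w/\log N\le1$ it is at most the second bound of Theorem~\ref{thm:uniform}. This proves the theorem.

\section{Poset search with non-uniform costs can be approximated within $O(\log\log n)$}\label{sec:costs}

We first round the costs. We may assume that $c_{\max}=\max_x c(x)>0$. Replace $c(x)$ by $\max\{1,\lceil nc(x)/c_{\max}\rceil\}$. Measured in units of $c_{\max}/n$, no cost decreases and each cost grows by at most one unit. An optimal strategy asks at most $n$ queries, so by (\ref{eq:W}) the optimum at most doubles. From now on the costs are integers between $1$ and $n$, and we write $\OPT$ for $\OPT(P,c)$. In particular $W\le n^2$.

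By Proposition~\ref{prop:dilworth} we fix chains $T_1,\dots,T_W$, called \emph{tracks}, such that each $x$ lies on exactly $c(x)$ tracks. Thus a query can be paid for by charging one unit to each track through the queried element.

We define a potential that measures the uncertainty on each track separately, and we show that: (i) there is always a query that lowers the potential in proportion to its cost; (ii) when the potential is much larger than $\OPT$, there is a query that lowers it correspondingly faster.

\smallskip
\noindent
{\bf The potential $\Psi$.}
Let $R$ be the set of undecided elements, and let $\ell_t=|T_t\cap R|$. An ideal $I$ of $R$ has position $k_t(I)=|I\cap T_t|\in\{0,\dots,\ell_t\}$ on track $t$. The \emph{neighbors} of position $k$ are the $k$th and $(k+1)$st smallest elements of $T_t\cap R$, whenever they exist. Let $b_t(k)\in\{0,1,2\}$ be the number of neighbors.

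For a probability distribution $\mu$ on the ideals of $R$, let $q_t$ be the distribution of $k_t(I)$, and put
$$
\val(\mu)=\sum_{t=1}^W\sum_{k}q_t(k)\Big(\log\frac1{q_t(k)}+b_t(k)\Big),\qquad \Psi(R)=\max_\mu\val(\mu).
$$
Clearly $0\le\Psi(R)\le W(\log(n+1)+2)$. The terms $b_t(k)$ will pay for queries whose answer is predictable. Define also
$$
\load_\mu(I)=\sum_{t=1}^W\Big(\log\frac1{q_t(k_t(I))}+b_t(k_t(I))\Big),
$$
so that $\val(\mu)$ is the expected load of an ideal drawn from $\mu$. Let $\delta=1/20$.

\begin{lemma}\label{lem:mu}
One can compute in deterministic polynomial time a distribution $\mu$ such that all $q_t(k)$ are positive and $\load_\mu(I)\le\val(\mu)+\delta$ for every ideal $I$ of $R$.
\end{lemma}

The proof is given in the appendix. Let $\mu$ be such a distribution. We shall use Gibbs' inequality: $\sum_k q(k)\log(1/q(k))\le\sum_k q(k)\log(1/r(k))$ for any distributions $q$ and $r$. It shows that $\val(\mu')$ is at most the expectation of $\load_\mu$ under $\mu'$, for every $\mu'$. Hence
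\begin{equation}\label{eq:near}
\val(\mu)\le\Psi(R)\le\val(\mu)+\delta.
\end{equation}

\noindent
{\bf The choice of the query.}
For $x\in R$ let $p(x)=\Pr_{I\sim\mu}[x\in I]$. The function $p$ is non-increasing along the order. Let
$$B=\{x\in R: 1/3<p(x)\le2/3\}.$$
For $x\in B$, let $d(x)$ be the number of tracks containing some $y\in B$ with $y\le x$. Let $u(x)$ be the number of tracks containing some $y\in B$ with $y\ge x$. Both numbers are at least $c(x)$. Put
$$
K=\max_{x\in B}\frac{\min\{d(x),u(x)\}}{c(x)}\ge1,
$$
with $K=1$ if $B$ is empty.

\begin{varalgorithm}{CS}
\caption{Search with non-uniform costs}\label{alg:costs}
\begin{algorithmic}[1]
\small
\State round the costs, compute the tracks, and set $R\gets P$
\While{$R\neq\emptyset$}
  \State compute $\mu$ by Lemma~\ref{lem:mu}, and then $p$, $B$ and $K$
  \If{$B\ne\emptyset$}
    \State $x\gets$ an element of $B$ attaining $K$ \label{line:band}
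  \ElsIf{$p(y)>2/3$ for some $y\in R$}
    \State $x\gets$ a maximal element of $\{y\in R:p(y)>2/3\}$ \label{line:max}
  \Else
    \State $x\gets$ a minimal element of $R$ \label{line:min}
  \EndIf
  \State query $x$, and remove the newly decided elements from $R$
\EndWhile
\State {\bf Output} the set of elements decided positively
\end{algorithmic}
\end{varalgorithm}

Algorithm~\ref{alg:costs} asks at most $n$ queries, so it runs in polynomial time. The next lemma gives (i).

\begin{lemma}\label{lem:drop}
Let $x$ be the element queried by Algorithm~\ref{alg:costs}, and let $R'$ be the set of undecided elements after either answer. Then $\Psi(R')\le\Psi(R)-Kc(x)/2$.
\end{lemma}

\begin{proof}
We identify the ideals of $R'$ with the ideals of $R$ that are consistent with the answer. The positions on track $t$ in $R'$ then form an interval $S_t$ of its positions in $R$. For $k\in S_t$, let $b'_t(k)\le b_t(k)$ be the number of neighbors of $k$ that remain in $R'$. Put
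$$
Z_t=\sum_{k\in S_t}q_t(k)\,2^{b'_t(k)-b_t(k)}\le1.
$$
Let $\mu'$ be a distribution attaining $\Psi(R')$. On each track, apply Gibbs' inequality to the distribution of the position under $\mu'$, with $r(k)=q_t(k)2^{b'_t(k)-b_t(k)}/Z_t$. Summing over the tracks and using Lemma~\ref{lem:mu}, we get
\begin{equation}\label{eq:Z}
\Psi(R')\le\E_{I\sim\mu'}\,\load_\mu(I)+\sum_t\log Z_t\le\Psi(R)+\delta+\sum_t\log Z_t.
\end{equation}
We claim that $Z_t\le2/3$ for at least $Kc(x)$ tracks. There are three cases.

\begin{itemize}
\item The element $x$ is chosen in line~\ref{line:band}. If the answer is positive and track $t$ contains some $y\in B$ with $y\le x$, then $Z_t\le p(y)\le2/3$. If the answer is negative and track $t$ contains some $y\in B$ with $y\ge x$, then $Z_t\le1-p(y)<2/3$. This covers $d(x)$ or $u(x)$ tracks, and both numbers are at least $Kc(x)$.

\item The element $x$ is chosen in line~\ref{line:max}, so $K=1$. Let $t$ be one of the $c(x)$ tracks through $x$. A negative answer gives $Z_t\le1-p(x)<1/3$. Suppose that the answer is positive. Let $p'$ be the value of $p$ at the next element of $T_t\cap R$ above $x$, or $0$ if there is none. Since $x$ is maximal and $B$ is empty, $p'\le1/3$. The position just above $x$ has probability $p(x)-p'$ and loses a neighbor. Hence $Z_t\le(p(x)-p')/2+p'\le2/3$.

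\item The element $x$ is chosen in line~\ref{line:min}, so $K=1$. Let $t$ be one of the $c(x)$ tracks through $x$. A positive answer gives $Z_t\le p(x)\le1/3$. After a negative answer only position $0$ remains, and it loses its neighbor. Hence $Z_t\le1/2$.
\end{itemize}

By (\ref{eq:Z}), the potential drops by at least $Kc(x)\log(3/2)-\delta$. This is at least $Kc(x)/2$, because $Kc(x)\ge1$ and $\log(3/2)>0.58$.
\qed\end{proof}

\noindent
{\bf The lower bound on $\OPT$.}
We now prove (ii). If $K$ is small, then the elements of $B$ have few comparabilities relative to their costs. We use this to find large incomparable convex sets for Lemma~\ref{lem:lower}. Let $L=\lfloor\log W\rfloor+1$.

\begin{lemma}\label{lem:key}
In every iteration, $\Psi(R)\le32K\cdot\OPT+W(\log L+4)$.
\end{lemma}

\begin{proof}
Split $(1/3,2/3]$ into consecutive half-open intervals $J_1,\dots,J_L$ of length $1/(3L)$, numbered from left to right. For $X\subseteq B$ let
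$$
X_s=\{x\in X:p(x)\in J_s\},\qquad h(X)=\frac1L\sum_{s=1}^L\sum_{t=1}^W\log\big(1+|T_t\cap X_s|\big).
$$

\emph{Step 1: $\Psi(R)\le h(B)+W(\log L+4)$.}
For $\tau\in[0,1]$, the set $I_\tau=\{x\in R:p(x)>\tau\}$ is an ideal of $R$. If $\tau$ is uniformly distributed, then each $x$ lies in $I_\tau$ with probability $p(x)$, so $k_t(I_\tau)$ has distribution $q_t$. Thus the average of $\load_\mu(I_\tau)$ over $[0,1]$ equals $\val(\mu)$. No load exceeds $\val(\mu)+\delta$, so the average over $(1/3,2/3]$ is at least $\val(\mu)-2\delta$.

Fix $t$ and $s$. The values of $p$ on $T_t\cap B_s$ cut $J_s$ into at most $1+|T_t\cap B_s|$ pieces. Inside each piece the position $k_t(I_\tau)$ is constant, and its probability under $q_t$ is at least the length of the piece. A distribution on $m$ points has entropy at most $\log m$. Therefore the average of $\log(1/q_t(k_t(I_\tau)))$ over $J_s$ is at most
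$$\log(3L)+\log(1+|T_t\cap B_s|).$$
Averaging over $s$, summing over $t$ and using $b_t\le2$, we obtain
$$\val(\mu)-2\delta\le h(B)+W(\log(3L)+2).$$
The claim follows from (\ref{eq:near}), since $W\ge1$ and $\log3+2+3\delta<4$.

\smallskip
\emph{Step 2: splitting $B$ by scale.}
Let $X=\{x\in B:d(x)\le u(x)\}$ and $Y=B\setminus X$. Since $\log(1+a+b)\le\log(1+a)+\log(1+b)$ for $a,b\ge0$, we have $h(B)\le h(X)+h(Y)$. We shall prove that $h(X)\le16K\cdot\OPT$. The same argument gives $h(Y)\le16K\cdot\OPT$ after reversing the order of $P$ and of the intervals, and exchanging $d$ with $u$. Together with Step~1, this proves the lemma.

Along the order of $B$, the function $d$ is non-decreasing and $u$ is non-increasing. Hence $X$ is an ideal of $B$. For $0\le j<L$ and $1\le s\le L$ let
$$
A_{j,s}=\{x\in X_s:2^j\le d(x)<2^{j+1}\}.
$$
These sets partition $X$, and they have the following properties.

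\begin{itemize}
\item[(a)] Every $x\in A_{j,s}$ has $c(x)\ge d(x)/K\ge2^j/K$, by the definition of $K$.
\item[(b)] $A_{j,s}$ is convex in $P$. Indeed, let $z$ lie between two of its elements. Then $z\in R$ because $R$ is convex, and $z\in B_s$ because $p$ is monotone. Moreover $z\in X$ because $X$ is an ideal of $B$, and $2^j\le d(z)<2^{j+1}$ because $d$ is monotone.
\item[(c)] If $s-j=s'-j'$ and $j\ne j'$, then $A_{j,s}$ and $A_{j',s'}$ are incomparable. Indeed, let $y\in A_{j',s'}$ and $x\in A_{j,s}$ with $y\le x$. Then $d(y)\le d(x)$ gives $j'\le j$, and $p(y)\ge p(x)$ gives $s'\ge s$. With $s-j=s'-j'$ this forces $j=j'$.
\end{itemize}

The difference $s-j$ takes fewer than $2L$ values. Applying Lemma~\ref{lem:lower} once for each value yields
\begin{equation}\label{eq:sum}
\sum_{j,s}2^j\log N(A_{j,s})\le2LK\cdot\OPT.
\end{equation}

\emph{Step 3: counting antichains.}
We show that each $A=A_{j,s}$ satisfies
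\begin{equation}\label{eq:count}
\sum_t\log(1+|T_t\cap A|)\le2^{j+3}\log N(A).
\end{equation}
Select each track independently with probability $2^{-j-2}$. For a track $t$ meeting $A$, let $x_t$ be the largest element of $T_t\cap A$. Call such a track \emph{good} if it is selected and no other selected track contains an element $y\in B$ with $y\le x_t$. Since $d(x_t)<2^{j+1}$, the track is good with probability at least
$$2^{-j-2}\big(1-2^{j+1}\cdot2^{-j-2}\big)=2^{-j-3}.$$
The chains $T_t\cap A$ of the good tracks are pairwise incomparable. Choosing at most one element from each of them gives distinct antichains of $A$, so
$$\log N(A)\ge\sum_{t\ \mathrm{good}}\log(1+|T_t\cap A|).$$
Taking expectations proves (\ref{eq:count}).

Finally, using again the subadditivity of $\log(1+a)$, and then (\ref{eq:count}) and (\ref{eq:sum}),
$$
h(X)\le\frac1L\sum_{j,s}\sum_t\log(1+|T_t\cap A_{j,s}|)\le\frac8L\sum_{j,s}2^j\log N(A_{j,s})\le16K\cdot\OPT.
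$$
\qed\end{proof}

\noindent
{\bf The Approximation guarantee for Algorithm~\ref{alg:costs}.}
Fix any sequence of answers, and let $\Delta=\Psi(R)-W(\log L+4)$. By Lemma~\ref{lem:drop}, $\Delta$ decreases with every query. By (\ref{eq:W}), initially $\Delta\le\OPT\cdot\log(n+1)$.

Consider first the queries asked while $\Delta>\OPT$. Lemma~\ref{lem:key} gives $K\ge\Delta/(32\,\OPT)$. By Lemma~\ref{lem:drop}, a query to $x$ therefore replaces $\Delta$ by at most
$$
\Delta\Big(1-\frac{c(x)}{64\,\OPT}\Big)\le\Delta\, e^{-c(x)/(64\,\OPT)}.
$$
Hence all these queries but the last cost at most $64\,\OPT\cdot\ln\log(n+1)$ together. The last one costs at most $\OPT$ by (\ref{eq:W}).

Once $\Delta\le\OPT$, we have $\Psi(R)\le(\log L+5)\,\OPT$. Each further query lowers the non-negative quantity $\Psi(R)$ by at least half of its cost. So the remaining queries cost at most $2(\log L+5)\,\OPT$.

Since $L\le2\log n+1$, the total cost is at most
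$$
\big(64\ln\log(n+1)+2\log L+11\big)\,\OPT=O(\log\log n)\cdot\OPT.
$$
The initial rounding loses another factor of at most 2. This proves Theorem~\ref{thm:costs}.

\appendix

\section*{Appendix}

\subsection*{The Proof of Lemma \ref{lem:estimate}}

\begin{proof}
Let $M$ be the random maximum whose expectation is $\Phi(\cL)$. We have $|M|\le\sum_{i,k}|g_i(k)|$. This sum has $n+w\le2n$ terms, each with bounded second moment, so $\E M^2=O(n^2)$. By Chebyshev's inequality, the average of $O(n^2)$ independent samples of $M$ is within $1/4$ of $\Phi(\cL)$ with probability at least $7/8$.

A Gumbel variable can be generated as $-\ln(-\ln U)$, with $U$ uniform in $(0,1)$. With probability at least $7/8$, none of the polynomially many variables $U$ used for one average is within $n^{-a}$ of $0$ or $1$, for a suitable constant $a$. In that case, $O(\log n)$ bits of each $U$ determine the corresponding $g_i(k)$ to within $1/(4n)$. Using these approximations changes each sample of $M$ by at most $1/4$.

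The family $\cL$ corresponds to the ideals of the set of elements left undecided by the prescribed positions. Hence the approximate samples are computed in polynomial time by Proposition~\ref{prop:closure}.

Thus we obtain a number within $1/2$ of $\Phi(\cL)$ with probability at least $3/4$. By the Chernoff bound, the median of $O(n)$ independent repetitions has the same accuracy with probability at least $1-2^{-4n}$. We return the integer nearest to it.
\qed\end{proof}

\subsection*{The Proof of Lemma \ref{lem:mu}}

\begin{proof}
We use the method of Frank and Wolfe \cite{FW}. Let $\eta=\delta/(2W(n+4))$ and $\varepsilon=\eta/(n+1)$. For a distribution $\nu$ on the ideals of $R$, with position distributions $r_t$, define
$$
\lambda_\nu(I)=\sum_t\Big(\log\frac1{r_t(k_t(I))+\varepsilon}+b_t(k_t(I))\Big).
$$
Start with $\nu$ concentrated on the empty ideal. By Proposition~\ref{prop:closure}, applied to sufficiently accurate rational approximations of the logarithms, we can in polynomial time either find an ideal $I$ with $\lambda_\nu(I)\ge\val(\nu)+\delta/4$, or certify that $\lambda_\nu(I)\le\val(\nu)+\delta/2$ for all $I$.

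In the first case, let $\nu'$ be the distribution that returns $I$ with probability $\varepsilon$ and otherwise samples from $\nu$. Let $r'_t$ be its position distributions. The entropy of $r'_t$ equals
$$
(1-\varepsilon)\sum_k r_t(k)\log\frac1{r'_t(k)}+\varepsilon\log\frac1{r'_t(k_t(I))}.
$$
By Gibbs' inequality the sum over $k$ is at least the entropy of $r_t$. Moreover $r'_t(k_t(I))\le r_t(k_t(I))+\varepsilon$. Hence
$$
\val(\nu')\ge(1-\varepsilon)\val(\nu)+\varepsilon\lambda_\nu(I)\ge\val(\nu)+\varepsilon\delta/4.
$$
We replace $\nu$ by $\nu'$ and repeat. Since $0\le\val\le W(n+2)$, the second case occurs after polynomially many steps. At that point $\nu$ has polynomial support, and its probabilities have polynomial bit length.

Let $\mu_0$ be uniform on the $|R|+1$ prefixes of a linear extension of $R$. It gives every position of every track probability at least $1/(n+1)$. We return $\mu=(1-\eta)\nu+\eta\mu_0$. Its position distributions satisfy $q_t(k)\ge(1-\eta)(r_t(k)+\varepsilon)>0$. Therefore, for every ideal $I$ of $R$,
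$$
\load_\mu(I)\le\lambda_\nu(I)+W\log\frac1{1-\eta}\le\val(\nu)+\delta/2+2\eta W.
$$
Since $\val$ is concave and non-negative,
$$\val(\mu)\ge(1-\eta)\val(\nu)\ge\val(\nu)-\eta W(n+2).$$
Altogether, $\load_\mu(I)\le\val(\mu)+\delta/2+\eta W(n+4)=\val(\mu)+\delta$.
\qed\end{proof}

\end{document}
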